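\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vect}{vec}
\DeclareMathOperator{\Var}{Var}
\begin{document}

\title{Dynamic Panels with Unrestricted Latent Factors:\\
Efficient estimation of the speed of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pesaran and Smith (2026) show that the pooled dynamic common correlated effects (DCCEP) estimator is consistent under a stationary or trended factor, when first $n$ and then $T$ tends to infinity. This paper removes all restrictions on the factor path and on the ratio of $n$ to $T$, and passes from consistency to efficient inference. The error of DCCEP is $O_p(n^{-1}+T^{-1})$ for every path, and a linear trend attains both terms. We propose a cross-fitted estimator that is $\sqrt{nT}$-consistent and asymptotically normal, uniformly over all factor paths and all $T$ above a constant. When $T$ grows, at any rate, it is equivalent to least squares on data from which the true fixed effects and common components have been removed. These results cover panel vector autoregressions with several factors. For the first-order model we also give confidence sets that are uniformly valid up to and including a unit root, for every $T\geq5$. The only condition on the common component is a rank condition on the loadings, and we prove that uniform efficiency is impossible without it.
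\end{abstract}

\section{Introduction}

The speed at which log output per capita returns to its long run path is commonly measured by $1-\rho$ in the panel autoregression
\begin{equation}
y_{it}=\alpha_i+\gamma_if_t+\rho y_{i,t-1}+u_{it},\qquad i=1,\dots,n,\quad t=1,\dots,T, \label{ar}
\end{equation}
where $f_t$ is a latent global factor. Pesaran and Smith (2026), hereafter PS, show that the two-way fixed effects estimate of $1-\rho$ tends to zero if $f_t$ is trended and the loadings differ. They recommend the DCCEP estimator, which adds cross section averages to the regression. Their main result is that, with a stationary or trended factor, its error has a limit of order $1/T$ as $n\to\infty$.

Consistency does not deliver confidence intervals, and a researcher rarely knows what kind of process the factor follows. One would like an estimator that behaves as if the common component were known, whatever the factor path and whatever the shape of the panel. This paper constructs one and shows that the remaining condition on the loadings cannot be removed.

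Theorem \ref{t1} gives the sharp rate of DCCEP, which is $n^{-1}+T^{-1}$. Besides the Nickell (1981) bias there is a bias of order $1/n$, present even under an exact linear trend. Theorem \ref{t2}, the main result, concerns a new estimator, DCCEX, that has neither bias. Its $t$-ratios are asymptotically standard normal as $n\to\infty$, with $T$ fixed above a constant or growing at any rate. In (\ref{ar}) with a common error variance,
\[
\sqrt{nT}\,(\hat\rho_{X}-\rho)\to_d N(0,1-\rho^2)\qquad\text{as }n,T\to\infty .
\]
This is the Gaussian efficiency bound for the model in which $\alpha_i$ and $\gamma_if_t$ are known. The convergence is uniform over all factor paths, so the factor may be explosive, break at any number of dates, be weak, or be absent. Theorem \ref{t3} extends valid inference to roots near or equal to one. Theorem \ref{t4} shows that no estimator has the displayed limit uniformly once the rank condition is dropped.

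The construction rests on a gap between two orders of magnitude. If the countries are split into groups, the cross product of the averages of two groups contains very little noise. A ridge parameter can be placed well above this noise and well below the size at which a neglected factor would distort inference. Every factor is then either removed or harmless, and we never have to decide which.

\textbf{Related Literature:} The common correlated effects (CCE) approach is due to Pesaran (2006). With strictly exogenous regressors it was extended to nonstationary factors by Kapetanios, Pesaran and Yamagata (2011) and Westerlund (2018). Dynamic panels with stationary factors are studied by Chudik and Pesaran (2015) and by De Vos and Everaert (2021), whose bias-corrected pooled estimator is consistent for fixed or large $T$. See also Juodis, Karabiyik and Westerlund (2021) on the pooled estimator, and Cao and Zhou (2022) on heterogeneous dynamics with unit root factors. The difficulty caused by having more averages than factors was identified by Karabiyik, Reese and Westerlund (2017), and Juodis (2022) addresses it by regularization.

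Outside the CCE approach, Moon and Weidner (2017) correct the bias of least squares when the factors are strong and $n$ is proportional to $T$. The closest efficiency result is that of Bai (2023, 2024), whose quasi maximum likelihood estimator attains the variance $1-\rho^2$. It requires a known number of factors, a positive definite limit for their sample second moment matrix, and $n/T^3\to0$. We need none of these conditions. Bai, on the other hand, allows variances to change over time and does not restrict the mean loading. Inference that is robust to weak factors is studied for static regressions by Zhu (2019) and Armstrong, Weidner and Zeleneev (2022).

Several ingredients are borrowed. Kaddoura (2026) proxies the factors by the average of one group and instruments the proxy by the average of another, in a static model with fixed $n$ and strong factors. Rotating the groups is cross-fitting, as in Chernozhukov et al. (2018). Recentring a moment condition by an estimated trace follows De Vos and Everaert (2021) and Breitung, Kripfganz and Hayakawa (2022). To our knowledge the filter bound in Lemma \ref{l1}, which holds for every factor path, and the uniform inference based on it are new.

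\textbf{Outline of the paper:} Section \ref{s2} states the model. Section \ref{s3} derives the bias of DCCEP. Section \ref{s4} develops the filter and Section \ref{s5} the DCCEX estimator. Section \ref{s6} allows for a unit root, Section \ref{s7} examines the rank condition, and Section \ref{s8} concludes.

\section{An overview of the model\label{s2}}

To allow for covariates, longer lags and several factors we use the de-factored representation in Section 2 of PS, with homogeneous slopes. We observe the $k\times1$ vector $w_{it}$ for $t=1-p,\dots,T$, where
\begin{equation}
w_{it}=\mu_i+\Gamma_ig_t+v_{it},\qquad v_{it}=\theta_0'x_{it}+u_{it}\quad(t\geq1), \label{var}
\end{equation}
and $x_{it}=(v_{i,t-1}',\dots,v_{i,t-p}')'$. The initial values are $c_i=x_{i1}$. The quantities $\mu_i,\Gamma_i,g_t,c_i$ are nonrandom. Let $\mathcal A(\theta)$ be the companion matrix of $\theta$, and let $\Psi_j(\theta)=\mathcal A(\theta)^{j-1}(I_k,0)'$. A bar denotes an average over $i$. The constants $\kappa_0$ and $\epsilon>0$ are fixed.

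\begin{assumption}\label{a1}
The $u_{it}$ are independent over $i$ and $t$, with mean zero, variance $\Sigma_i\succeq\kappa_0^{-1}I_k$, and $E\|u_{it}\|^{4+\epsilon}\leq\kappa_0$.
\end{assumption}

\begin{assumption}[rank condition]\label{a2}
$\bar\Gamma$ has full column rank, and the matrices $\Delta_i=I_k+(\Gamma_i-\bar\Gamma)(\bar\Gamma'\bar\Gamma)^{-1}\bar\Gamma'$ satisfy $n^{-1}\sum_i\|\Delta_i\|^4\leq\kappa_0$.
\end{assumption}

\begin{assumption}\label{a3}
$\Theta$ is a fixed compact set on which $\mathcal A(\theta)$ has spectral radius below one, and it contains the ball of radius $1/\kappa_0$ around $\theta_0$. Also $n^{-1}\sum_i\|c_i\|^4\leq\kappa_0$ and $\bar c=O(n^{-1/2})$.
\end{assumption}

Nothing is assumed about $\mu_i$ or $g_t$, and the number of factors need not be known. Model (\ref{ar}) with $|\rho|<1$ is the case $k=p=1$, with $\mu_i=\alpha_i/(1-\rho)$, $g_t=\rho g_{t-1}+f_t$ and $\Delta_i=\gamma_i/\bar\gamma$. There $g_0$ can be chosen so that $\bar c=0$. Assumption \ref{a1} is stronger than the serial uncorrelatedness used by PS.

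All limits are taken as $n\to\infty$ along arbitrary sequences of models satisfying the stated assumptions, with $k$ and $p$ fixed and $T$ free to depend on $n$. The results are therefore uniform. By conditioning, they extend to random factors that are independent of the errors, and to processes started in the distant past.

We write $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_1$ for the spectral, Frobenius and nuclear norms, and $\kappa$ for a constant that may change between lines. Let $\tau$ be the $T\times1$ vector of ones, $M=I_T-\tau\tau'/T$, and $d=k(p+1)$. Let $Z_i=(Y_i,X_i)$ be the $T\times d$ matrix with rows $(w_{it}',w_{i,t-1}',\dots,w_{i,t-p}')$, where $Y_i$ has $k$ columns. Form $V_i$ and $G$ in the same way from $v_{it}$ and $\bar\Gamma g_t$, and let $U_i$ have rows $u_{it}'$. Since $\Gamma_i=\Delta_i\bar\Gamma$,
\begin{equation}
MZ_i=M(GD_i+V_i),\qquad \bar D=I_d,\qquad V_ib(\theta_0)=U_i, \label{Z}
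\end{equation}
where $D_i=I_{p+1}\otimes\Delta_i'$ and $b(\theta)=(I_k,-\theta')'$.

We record some moment bounds. Let $B$ be a nonrandom $T\times T$ matrix and $s=2+\epsilon/2$. Then
\begin{equation}
E(U_i'BU_i)=\tr(B)\Sigma_i,\qquad E\|U_i'BU_i-\tr(B)\Sigma_i\|^{s}\leq\kappa\|B\|_F^{s}. \label{m1}
\end{equation}
To obtain the inequality, split $B$ into its diagonal and two strictly triangular parts. Apply the martingale inequality $\|\sum_td_t\|_{L^s}^2\leq\kappa\sum_t\|d_t\|_{L^s}^2$ once to the first and twice to each of the others.

By compactness of $\Theta$, there is $\varrho<1$ such that $\Psi_j$ and its first two derivatives are bounded by $\kappa\varrho^j$ on $\Theta$. Each column $v$ of $V_i$ is therefore a bounded linear function of $c_i$ and the columns of $U_i$, with coefficients that do not depend on $i$. With $\kappa_i=\kappa(1+\|c_i\|^2)$ this gives $E(vv')\preceq\kappa_iI_T$ and
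\begin{equation}
\|E(V_i'BV_i)\|\leq\kappa_i\|B\|_1,\qquad E\|V_i'BV_i-E(V_i'BV_i)\|^2\leq\kappa_i\|B\|_F^2. \label{m2}
\end{equation}

Finally, consider the stationary autoregression $v_t=\theta_0'x_t+u_t$ with innovation variance $\bar\Sigma$. Put $z_t=(v_t',x_t')'$, $R_j=E(z_{t-j}z_t')$ and $\Sigma_x=E(x_tx_t')$. The matrix $(\Psi_1,\dots,\Psi_p)$ is block triangular with identity blocks on the diagonal, so $\Sigma_x\succeq\kappa^{-1}I$. Let $J$ be the $T\times T$ matrix with ones on the first superdiagonal and zeros elsewhere. The effect of the initial values decays geometrically, and hence
\begin{equation}
\Big\|n^{-1}\sum_iE(V_i'J^jV_i)-TR_j\Big\|\leq\kappa(1+j),\qquad j\geq0. \label{m3}
\end{equation}

\section{Asymptotic bias of the DCCEP estimator\label{s3}}

Let $P_h$ be the projection on the columns of $(\tau,\bar Z)$ and $M_h=I_T-P_h$. The DCCEP estimator is $\hat\theta_P=(\sum_iX_i'M_hX_i)^{-1}\sum_iX_i'M_hY_i$. We show that its error is of order $n^{-1}+T^{-1}$ and that this cannot be improved. In this section $n,T\to\infty$.

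\subsection{A bound for every factor path}

Since $M_h\bar Z=0$, (\ref{Z}) gives the identity
\begin{equation}
M_hZ_i=M_h(V_i-\bar VD_i). \label{id}
\end{equation}
The factor now enters only through $P_h$, whose rank is at most $d+1$. We can thus use a low rank argument of the kind employed by Moon and Weidner (2017).

Collect the $l$th columns of $V_1,\dots,V_n$ in the $T\times n$ matrix $\mathcal V_l$. By Lata\l a (2005), a $T\times n$ matrix of independent centred entries with bounded fourth moments has expected norm $O(\sqrt{n+T})$. The initial values contribute $O(\sqrt n)$, so $\|\mathcal V_l\|=O_p(\sqrt{n+T})$. Since $\|\bar V\|=O_p(\sqrt{T/n})$, the corresponding matrix formed from $\bar VD_i$ has norm $O_p(\sqrt T)$, and its rank is at most $d$.

By (\ref{id}), the matrix formed from $M_hZ_i$ differs from $\mathcal V_l$ by a matrix of rank at most $2d+1$ and norm $O_p(\sqrt{n+T})$. Using $|\tr(A'B)|\leq\operatorname{rank}(A)\|A\|\|B\|$, and then (\ref{m2}) and (\ref{m3}),
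\[
\frac1{nT}\sum_iZ_i'M_hZ_i=\frac1{nT}\sum_iV_i'V_i+O_p(n^{-1}+T^{-1})=R_0+O_p(n^{-1}+T^{-1}).
\]
The lower blocks of $R_0$ are $\Sigma_x\theta_0$ and $\Sigma_x$. Hence $\hat\theta_P-\theta_0=O_p(n^{-1}+T^{-1})$. This argument does not require the factors to be independent of the errors.

\subsection{The bias under a linear trend}

Take $k=p=1$, a fixed $\rho$, $g_t=t$, $c_i=0$ and $u_{it}\sim N(0,1)$. Let $\bar\gamma=1$ and $n^{-1}\sum_i(\gamma_i-1)^2\to\sigma_\gamma^2$. Let $L$ have entries $\rho^{t-s-1}$ for $t>s$ and zero otherwise, so that the lagged vector is $v_{i,-1}=Lu_i$.

By (\ref{id}), the numerator of $\hat\rho_P-\rho$ is $\sum_i(u_i-\gamma_i\bar u)'L'M_h(u_i-\gamma_i\bar u)$. Write $u_i-\gamma_i\bar u=(u_i-\bar u)-(\gamma_i-1)\bar u$. The deviations $u_i-\bar u$ are independent of $\bar u$, which determines $P_h$. Taking means and variances given $\bar u$, the numerator equals
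\[
\sum_iu_i'L'u_i-(n-1)\tr(L'P_h)+\sum_i(\gamma_i-1)^2\,\bar u'L'M_h\bar u+O_p(\sqrt n+\sqrt T).
\]

The range of $P_h$ is spanned by $\tau$, the centred trend plus $\bar v$, and the first difference of $\zeta=\sqrt n\,\bar v$, which is an AR(1) series with unit innovation variance. After normalization these vectors are asymptotically orthonormal, and $\bar v$ is negligible in the second. The first two each contribute $1/(1-\rho)$ to $\tr(L'P_h)$. The differenced series has variance $2/(1+\rho)$ and autocorrelations $-\rho^{j-1}(1-\rho)/2$. Its covariances with $\zeta_{t-1}$ and with the current innovation are $-1/(1+\rho)$ and $1$. Therefore
\[
\tr(L'P_h)\to_p\frac2{1-\rho}-\frac1{2(1+\rho)},\qquad \frac nT\,\bar u'L'M_h\bar u\to_p\frac12 .
\]
The denominator of $\hat\rho_P-\rho$, divided by $nT$, tends to $1/(1-\rho^2)$. We have proved the following.

\begin{theorem}\label{t1}
Under Assumptions \ref{a1}--\ref{a3}, $\hat\theta_P-\theta_0=O_p(n^{-1}+T^{-1})$ as $n,T\to\infty$ at any relative rate, uniformly over all factor paths. In the linear trend model above,
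\[
\hat\rho_P-\rho=\frac{1-\rho^2}{nT}\sum_{i,t}v_{i,t-1}u_{it}-\frac{3+5\rho}{2T}+\frac{(1-\rho^2)\sigma_\gamma^2}{2n}+o_p(n^{-1}+T^{-1}).
\]
\end{theorem}

The limit formula in Section 5 of PS would give a bias of $-2(1+\rho)/T$ in this example. It replaces $P_h$ by the projection on the constant and the current and lagged factor. Under an exact linear trend that projection has rank two while $P_h$ has rank three, so the replacement fails, although the order found by PS is correct. Unless the two bias terms happen to cancel, their sum is not small relative to $(nT)^{-1/2}$.

\section{Filtering the factors with cross-fitted averages\label{s4}}

This section shows that quadratic forms in the unobserved errors can be reproduced from the data with an error that does not depend on the factors. Throughout, $T\geq d+2$.

\subsection{The filter}

Split the countries at random into three folds whose sizes differ by at most one. Fix a fold, and let the subscripts $\ell=1,2$ denote averages over the other two, in cyclic order. By the variance formula for sampling without replacement, $\bar D_\ell-I_d$ and $\bar c_\ell$ are $O_p(n^{-1/2})$. It therefore suffices to argue conditionally on splits for which they are $O(n^{-1/2})$. Then, for every column $\bar v$ of $\bar V_\ell$,
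\begin{equation}
\bar D_\ell=I_d+O(n^{-1/2}),\qquad E(\bar v\bar v')\preceq(\kappa/n)I_T. \label{fold}
\end{equation}

A \emph{weight} is a nonrandom symmetric matrix $W\succeq0$ with $W\tau=0$ and $\|W\|_F\leq1$. The basic example is $W_\circ=M/\sqrt T$. Put $\lambda=n^{-2/3}$ and $H_\ell=W^{1/2}\bar Z_\ell$. For a nonrandom $T\times T$ matrix $C$ with $\|C\|\leq1$, define
\begin{align}
A&=I_T-H_1(H_2'H_1+\lambda I_d)^{-1}H_2',\qquad F(W,C)=W^{1/2}ACAW^{1/2}, \label{A}\\
B(W,C)&=F(W,C)-\frac{\tr F(W,C)}{\tr F(W_\circ,I)}\,F(W_\circ,I). \label{B}
\end{align}
Each $F$ uses the filter $A$ built from its own weight. These expressions are well defined with probability tending to one, and may be set to zero otherwise. The matrix $A$ is designed to remove the factors. The correction in (\ref{B}) makes $\tr B=0$, which removes the Nickell bias. Also $B=MBM$.

Let $H=W^{1/2}G$, $S=(H'H+\lambda I_d)^{1/2}$ and $\tilde H=HS^{-1}$. Define $F^*$ and $B^*$ by replacing $A$ with the nonrandom matrix $A^*=I_T-\tilde H\tilde H'$, which satisfies $0\preceq A^*\preceq I_T$. Starred quantities do not depend on the split.

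\subsection{The size of the remaining common component}

Put
\[
Q=\lambda^{1/2}S^{-1},\qquad N_\ell=\lambda^{-1/2}W^{1/2}\bar V_\ell\bar D_\ell^{-1},\qquad P_\ell=\tilde H+N_\ell Q,\qquad \Lambda=(\bar D_1\bar D_2')^{-1}.
\]
Then $H_\ell=P_\ell S\bar D_\ell$, and so
\begin{equation}
A=I_T-P_1K^{-1}P_2',\qquad K=P_2'P_1+Q\Lambda Q. \label{K}
\end{equation}
Whatever $G$ may be, $\tilde H'\tilde H+Q^2=I_d$. In particular $\|\tilde H\|\leq1$ and $\|Q\|\leq1$.

We measure the noise by
\[
\nu(C)=\|\tilde H'CN_1\|+\|N_2'C\tilde H\|+\|W^{1/2}CN_1\|+\|N_2'CW^{1/2}\|+\|N_2'CN_1\|.
\]
Let $\bar v_1$ and $\bar v_2$ be columns of $\bar V_1$ and $\bar V_2$. For nonrandom $\Xi$, (\ref{fold}) and the independence of the folds give
\[
E\|\Xi\bar v_\ell\|^2\leq\kappa\|\Xi\|_F^2/n,\qquad E(\bar v_2'\Xi\bar v_1)^2\leq\kappa\|\Xi\|_F^2/n^2 .
\]
Moreover $\|\tilde H'CW^{1/2}\|_F^2\leq d$, and $\|W^{1/2}CW^{1/2}\|_F^2=\tr(CWC'W)\leq\|W\|_F^2\leq1$. The same bounds hold for $C'$. Hence
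\begin{equation}
E\nu(C)^2\leq\kappa\big[(n\lambda)^{-1}+(n\lambda)^{-2}\big]\leq\kappa n^{-1/3}. \label{nu}
\end{equation}

Let $\varepsilon$ be the larger of the values of $\nu(I)+\|\Lambda-I_d\|$ for the weights $W$ and $W_\circ$. Then $E\varepsilon^2\leq\kappa n^{-1/3}$ and $\|K-I_d\|\leq\varepsilon$. We work on the event $\{\varepsilon\leq\varepsilon_0\}$, where $\varepsilon_0\leq1/2$ is a small constant. On it, $\|K^{-1}\|\leq2$ and $\|K^{-1}-I_d\|\leq2\varepsilon$.

From (\ref{K}), $AP_1=P_1K^{-1}Q\Lambda Q$. Also $H=P_1S-\lambda^{1/2}N_1$. It follows that
\begin{align*}
AH&=\lambda^{1/2}\big[P_1K^{-1}(Q\Lambda+P_2'N_1)-N_1\big],\\
(A-A^*)W^{1/2}&=\tilde H\big(\tilde H'W^{1/2}-K^{-1}P_2'W^{1/2}\big)-N_1QK^{-1}P_2'W^{1/2}.
\end{align*}
Both $\|P_2'N_1\|$ and $\|(P_2-\tilde H)'W^{1/2}\|$ are at most $\varepsilon$. Writing $O(a)$ for a matrix of norm at most $\kappa a$, we obtain
\begin{equation}
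AH=\lambda^{1/2}\big[\tilde H\,O(1)+N_1O(1)\big],\qquad AW^{1/2}=A^*W^{1/2}+\tilde H\,O(\varepsilon)+N_1O(1). \label{rep}
\end{equation}
Interchanging the two folds gives the same representations for $A'$, with $N_2$ in place of $N_1$.

Now multiply out $G'FG=(A'H)'C(AH)$, $FG=(A'W^{1/2})'C(AH)$, $G'F=(A'H)'C(AW^{1/2})$ and $F=(A'W^{1/2})'C(AW^{1/2})$. The noise $N_2$ appears only to the left of $C$, and $N_1$ only to the right. As $A^*W^{1/2}=W^{1/2}-\tilde H\,O(1)$, every product that contains noise is controlled by $\nu(C)$. Thus
\begin{equation}
\frac{\|G'FG\|}{\lambda}+\frac{\|FG\|+\|G'F\|}{\lambda^{1/2}}\leq\kappa[1+\nu(C)],\qquad \|F-F^*\|\leq\kappa[\varepsilon+\nu(C)]. \label{F}
\end{equation}
Both $ACA-C$ and $A^*CA^*-C$ have rank at most $2d$. The last bound therefore also holds for the Frobenius norm and the trace of $F-F^*$.

It remains to pass from $F$ to $B$. We have $\|F^*\|_F\leq1$, so $|\tr F^*|\leq\sqrt T$. Also
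\[
\tr F^*(W_\circ,I)\geq(T-1-d)/\sqrt T\geq\sqrt T/(d+2).
\]
For small $\varepsilon_0$, the ratio of traces in (\ref{B}) thus differs from its bounded starred version by at most $\kappa[\varepsilon+\nu(C)]$. For $F(W_\circ,I)$, (\ref{F}) holds with $\nu(I)\leq\varepsilon\leq\varepsilon_0$. Hence (\ref{F}) holds for $B$ as well, with the Frobenius norm in the last bound.

Let $\mathcal E$ be the event that $\varepsilon\leq\varepsilon_0$ for all three folds. It does not depend on $C$, and $P(\mathcal E)\to1$. Write $\xi=O_2(a)$ if $E(\|\xi\|^21_{\mathcal E})\leq\kappa a^2$, with $\kappa$ independent of $C$. Combining (\ref{nu}) and (\ref{F}) gives the key bound.

\begin{lemma}\label{l1}
Suppose $MZ_i=M(GD_i+V_i)$, with $G$ and $D_i$ nonrandom, the $V_i$ independent, and (\ref{fold}) satisfied. Then $\|B^*\|_F\leq\kappa$ and
\[
G'BG=O_2(n^{-2/3}),\qquad \|BG\|+\|G'B\|=O_2(n^{-1/3}),\qquad \|B-B^*\|_F=O_2(n^{-1/6}),
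\]
uniformly in $G$, $T$, $W$ and $C$. For each fold the bounds hold on that fold's own event $\{\varepsilon\leq\varepsilon_0\}$, which depends only on the other two folds.
\end{lemma}

\subsection{Filtered quadratic forms}

In any expression involving country $i$, $B$ now denotes the matrix for the fold containing $i$. It is independent of that fold's errors. Let $b=b(\theta_0)$, $q_i=b'Z_i'BZ_ib$ and $q_i^*=U_i'B^*U_i$. By (\ref{Z}),
\begin{equation}
q_i-q_i^*=b'D_i'G'BGD_ib+\big[b'D_i'G'BU_i+U_i'BGD_ib+U_i'(B-B^*)U_i\big]. \label{dec}
\end{equation}
The first term, summed over $i$ and divided by $\sqrt n$, is $O_2(n^{1/2-2/3})$.

Given the other folds, the bracketed terms in one fold are independent. They have mean zero, by (\ref{m1}) and $\tr(B-B^*)=0$. Their conditional variances are at most
\[
\kappa\|D_i\|^2\big(\|BG\|^2+\|G'B\|^2\big)+\kappa\|B-B^*\|_F^2 .
\]
Applying Lemma \ref{l1} and adding the three folds,
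\begin{equation}
n^{-1/2}\sum_i(q_i-q_i^*)=O_2(n^{-1/6}),\qquad n^{-1}\sum_iE\big(\|q_i-q_i^*\|^21_{\mathcal E}\big)\leq\kappa n^{-1/3}. \label{q}
\end{equation}

The same expansion applies to $Z_i'BZ_i-V_i'B^*V_i$, except that $V_i'(B-B^*)V_i$ need not be centred. Using (\ref{m2}) and $\|\cdot\|_1\leq\sqrt T\|\cdot\|_F$ for that term,
\begin{equation}
n^{-1}\sum_iE\big(\|Z_i'BZ_i-V_i'B^*V_i\|^21_{\mathcal E}\big)\leq\kappa Tn^{-1/3},\qquad n^{-1}\sum_iE\big(\|Z_i'BZ_i\|^21_{\mathcal E}\big)\leq\kappa T. \label{ZZ}
\end{equation}

\section{The DCCEX estimator: unrestricted factors with homogeneous dynamics\label{s5}}

Let $B_j=B(W_\circ,J^j)$, which is zero for $j\geq T$. Define
\[
\hat R_j=\frac1{n\sqrt T}\sum_iZ_i'B_jZ_i,\qquad m(\theta)=\sum_{j\geq1}\Psi_j(\theta)\,b(\theta)'\hat R_j\,b(\theta).
\]
The DCCEX estimator $\hat\theta_X$ minimizes $\|m(\theta)\|$ over $\Theta$. In model (\ref{ar}) it sets to zero a geometrically weighted sum of the corrected autocovariances of $y_{it}-\rho y_{i,t-1}$. Its variance is estimated by
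\[
\hat{\mathsf V}=\frac1{nT}\,\hat{\mathcal J}^{-1}\hat\Omega\,(\hat{\mathcal J}^{-1})',\qquad \hat\Omega=\frac1n\sum_i\xi_i(\hat\theta_X)\xi_i(\hat\theta_X)',
\]
where $\hat{\mathcal J}$ is the Jacobian of $\vect m$ at $\hat\theta_X$ and
\[
\xi_i(\theta)=\vect\sum_{j\geq1}\Psi_j(\theta)\,b(\theta)'Z_i'B_jZ_i\,b(\theta).
\]
We show that $\hat\theta_X$ is asymptotically normal and that $\hat{\mathsf V}$ is valid.

\subsection{Existence and uniqueness}

For the weight $W_\circ$, the matrix $I_T-MA^*$ has rank at most $d+1$. Hence $MA^*J^jA^*M-J^j$ has rank at most $2d+2$ and norm at most $2$. Since $\tr J^j=0$ for $j\geq1$, the trace of $MA^*J^jA^*M$ is at most $4d+4$ in absolute value. The correction in (\ref{B}), multiplied by $\sqrt T$, has nuclear norm equal to this absolute value. Thus
\begin{equation}
\sqrt T\,B_j^*=J^j+\Xi_j,\qquad \|\Xi_j\|_1\leq\kappa,\qquad \tr\Xi_j=0. \label{Bj}
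\end{equation}
Let $R_j^*=(n\sqrt T)^{-1}\sum_iE(V_i'B_j^*V_i)$. By (\ref{ZZ}), (\ref{m2}), (\ref{m3}) and (\ref{Bj}),
\begin{equation}
\hat R_j-R_j^*=O_2(n^{-1/6}),\qquad \|R_j^*-R_j\|\leq\kappa j/T. \label{R}
\end{equation}

Define $m^*$ and $m_\infty$ as $m$, with $R_j^*$ and $R_j$ in place of $\hat R_j$. The weights $\Psi_j$ and their derivatives decay geometrically. So (\ref{R}) gives, uniformly on $\Theta$ and for the first two derivatives too,
\begin{equation}
m-m^*=O_p(n^{-1/6}),\qquad m^*-m_\infty=O(1/T). \label{mm}
\end{equation}
The constant in the second bound does not depend on the split.

The function $m_\infty$ is linear. To see this, put $e_t(\theta)=v_t-\theta'x_t$ for the stationary process of Section \ref{s2}. Iterating $x_{t+1}=\mathcal A(\theta)x_t+\Psi_1e_t(\theta)$ gives $x_t=\sum_{j\geq1}\Psi_j(\theta)e_{t-j}(\theta)$ for every $\theta\in\Theta$. Hence
\[
m_\infty(\theta)=E[x_te_t(\theta)']=\Sigma_x(\theta_0-\theta).
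\]

The zeros of $m$ are thus the fixed points of $\theta\mapsto\theta_0+\Sigma_x^{-1}(m-m_\infty)(\theta)$. By (\ref{mm}) there is a constant $T_0$ such that, for $T\geq T_0$ and with probability tending to one, this map sends $\Theta$ into the ball in Assumption \ref{a3} and has Lipschitz constant at most $1/2$ on that ball. Then $m$ has exactly one zero in $\Theta$. This zero is $\hat\theta_X$, and
\begin{equation}
\|\hat\theta_X-\theta_0\|\leq\kappa\|m(\theta_0)\|. \label{root}
\end{equation}
The Jacobian of $\vect m^*$ at $\theta_0$ is $\mathcal J^*=-I_k\otimes\Sigma_x+O(1/T)$. We take $T_0$ large enough for its inverse to be bounded.

\subsection{Asymptotic distribution}

Let $\xi_i^*=\vect\sum_j\Psi_j(\theta_0)U_i'B_j^*U_i$. Summing (\ref{q}) over $j$,
\begin{equation}
\sqrt{nT}\vect m(\theta_0)=n^{-1/2}\sum_i\xi_i^*+O_p(n^{-1/6}). \label{score}
\end{equation}
By (\ref{m1}), the $\xi_i^*$ are independent, have mean zero, and have bounded moments of order $s>2$. By (\ref{Bj}), and since $x_{it}=\mathcal A(\theta_0)^{t-1}c_i+\sum_{j<t}\Psi_j(\theta_0)u_{i,t-j}$,
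\begin{equation}
\xi_i^*=T^{-1/2}\sum_t u_{it}\otimes x_{it}+r_i,\qquad Er_i=0,\qquad E\|r_i\|^2\leq\kappa_i/T. \label{oracle}
\end{equation}
Let $\Sigma_{x,i}=\sum_j\Psi_j(\theta_0)\Sigma_i\Psi_j(\theta_0)'$, which is bounded below in the same way as $\Sigma_x$. Then
\[
\Omega^*:=n^{-1}\sum_i\Var(\xi_i^*)=n^{-1}\sum_i\Sigma_i\otimes\Sigma_{x,i}+O(T^{-1/2}).
\]
After enlarging $T_0$, we have $\Omega^*\succeq\kappa^{-1}I$.

By (\ref{root}) and (\ref{score}), $\hat\theta_X-\theta_0=O_p((nT)^{-1/2})$. A Taylor expansion and (\ref{mm}) now give $\hat{\mathcal J}=\mathcal J^*+o_p(1)$ and
\begin{equation}
\sqrt{nT}\vect(\hat\theta_X-\theta_0)=-(\mathcal J^*)^{-1}n^{-1/2}\sum_i\xi_i^*+o_p(1). \label{lin}
\end{equation}
Lyapunov's central limit theorem applies to the sum, whether $T$ is fixed or not.

For the variance estimator, note that
\[
\|\xi_i(\hat\theta_X)-\xi_i(\theta_0)\|\leq\kappa\|\hat\theta_X-\theta_0\|\sum_j\varrho^j\|Z_i'B_jZ_i\|.
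\]
By (\ref{ZZ}), the average over $i$ of its square is $O_p(1/n)$. By (\ref{q}), the average of $\|\xi_i(\theta_0)-\xi_i^*\|^2$ is $O_p(n^{-1/3})$. The law of large numbers for $\xi_i^*\xi_i^{*\prime}$ then gives $\hat\Omega=\Omega^*+o_p(1)$.

Finally, let $\hat\theta_O=(\sum_{i,t}x_{it}x_{it}')^{-1}\sum_{i,t}x_{it}v_{it}'$ be the infeasible least squares estimator that uses the true de-factored data. If $T\to\infty$, then (\ref{m2}), (\ref{m3}) and (\ref{oracle}) show that $\hat\theta_O$ also has the expansion (\ref{lin}). This proves the main result.

\begin{theorem}\label{t2}
Let Assumptions \ref{a1}--\ref{a3} hold. There is a constant $T_0$, depending only on $k,p,\Theta,\kappa_0$ and $\epsilon$, such that the following hold as $n\to\infty$, uniformly over all factor paths and all $T\geq T_0$.

(a) $\hat\theta_X-\theta_0=O_p((nT)^{-1/2})$, and $\hat{\mathsf V}^{-1/2}\vect(\hat\theta_X-\theta_0)\to_dN(0,I)$.

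(b) If $T\to\infty$, at any rate, then $\sqrt{nT}\,(\hat\theta_X-\hat\theta_O)\to_p0$.
\end{theorem}

In short, not knowing the fixed effects and the common component costs nothing to first order when $T$ is large. With Gaussian errors of common variance, $\hat\theta_O$ is the maximum likelihood estimator of the model in which they are known, so DCCEX is efficient.

\section{Allowing for a unit root\label{s6}}

Estimates of $\rho$ for output are close to one, where Assumption \ref{a3} is unattractive. We now take model (\ref{ar}) with $\rho\in[\underline\rho,1]$, for a fixed $\underline\rho>-1$, and leave $\alpha_i$ and $y_{i0}$ unrestricted. We keep Assumptions \ref{a1} and \ref{a2}, and add $\Var(u_{it}^2)\geq1/\kappa_0$.

To test $\rho=r$, apply Section \ref{s4} with $d=1$ and $Z_i=y_i-ry_{i,-1}$. The vectors $\chi_j$ with entries $\sqrt{2/T}\cos[\pi j(t-\frac12)/T]$, $j=1,\dots,T-1$, form an orthonormal basis of the complement of $\tau$. We use the weight
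\[
W(r)=\|\omega\|^{-1}\sum_j\omega_j\chi_j\chi_j',\qquad \omega_j=\frac1{a^2+\tan^2(\pi j/2T)},\qquad a=\frac{1-r}{1+r}.
\]
For $0<|r|<1$, $\omega_j$ is an affine function of the AR(1) spectral density at frequency $\pi j/T$. Unlike that density, it does not degenerate at $r=0$ or $r=1$. The test statistic is
\[
\mathsf t(r)=\sum_iq_i\Big/\Big(\sum_iq_i^2\Big)^{1/2},\qquad q_i=Z_i'B(W(r),I)Z_i.
\]

\subsection{Size}

At $r=\rho$ we have $Z_i=\alpha_i\tau+\bar\gamma f\Delta_i+u_i$, which does not involve $y_{i0}$. Lemma \ref{l1} and (\ref{q}) apply with $G=\bar\gamma f$ and $V_i=u_i$. Since $B^*$ is symmetric here, with $\sigma_i^2=\Var(u_{it})$,
\[
\Var(u_i'B^*u_i)=2\sigma_i^4\sum_{t\neq t'}(B^*_{tt'})^2+\sum_t\Var(u_{it}^2)(B^*_{tt})^2\geq\|B^*\|_F^2/\kappa .
\]
Lyapunov's theorem and the law of large numbers therefore give $\mathsf t(\rho)\to_dN(0,1)$, provided $\|B^*\|_F$ is bounded away from zero. We verify this for all $T\geq5$.

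As $d=1$, $B^*$ is the sum of $W(r)$, a multiple of $M$, and a matrix of rank at most two. By the Eckart--Young theorem,
\begin{equation}
\|B^*\|_F^2\geq\|\omega\|^{-2}\min_{x\in\mathbb R}\ \min_{|\mathcal I|=T-3}\ \sum_{j\in\mathcal I}(\omega_j-x)^2, \label{spread}
\end{equation}
where $\mathcal I\subset\{1,\dots,T-1\}$. Note that $a$ is bounded. Any sequence of pairs $(a,T)$ has a subsequence of one of three types.

First, $T$ may be constant and $a$ convergent. The $\omega_j$ then converge to distinct numbers, and $\mathcal I$ contains at least two indices.

Second, we may have $T\to\infty$ and $aT\to a_0<\infty$. Then $\omega_j/T^2\to(a_0^2+\pi^2j^2/4)^{-1}$. These limits are distinct, and $\mathcal I$ contains two of the first four indices. Also $\omega_j\leq(2T/\pi j)^2$, so $\|\omega\|^2\leq\kappa T^4$.

Third, we may have $aT\to\infty$. Then $\|\omega\|^2\leq\sum_j[a^2+(\pi j/2T)^2]^{-2}\leq\kappa T/a^3$. At least $aT/\kappa$ of the $\omega_j$ exceed $1/(2a^2)$, and at least $aT/\kappa$ lie below $1/(5a^2)$. Every $x$ is at distance at least $3/(20a^2)$ from one of these two groups. The sum in (\ref{spread}) is thus eventually at least $T/(\kappa a^3)$.

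In each case the right side of (\ref{spread}) stays away from zero, as required.

\subsection{Power against slow convergence}

Consider testing $r=1$ when the data follow (\ref{var}) with $k=p=1$, $c_i=0$ and $\rho=1+\delta$. Let $\delta=-h/(n^{1/4}T)$ for fixed $h>0$, and let $T\to\infty$. The idiosyncratic part of $Z_i$ is $(I+\delta L)u_i$, with $L$ as in Section \ref{s3}. Since $\|\delta L\|\leq hn^{-1/4}$, Lemma \ref{l1} still applies.

Let $\Upsilon=(I+\delta L)(I+\delta L)'$, and let $\mathcal D$ have entries $|t-t'|$. Entry by entry,
\begin{align*}
L+L'&=(1-\delta)(\tau\tau'-I)+\delta\mathcal D+O(\delta^2T^2),\\
(LL')_{tt'}&=\tfrac12(t+t'-|t-t'|)-1+O(|\delta|T^2).
\end{align*}
Hence $M\Upsilon M$ equals a multiple of $M$, plus $\frac12\delta^2M\mathcal DM$, plus a matrix of Frobenius norm $O(|\delta|^3T^3)$.

Let $\nabla$ be the $(T-1)\times T$ difference matrix. Direct calculation gives $\nabla'\nabla\mathcal DM=-2M$ and $\nabla'\nabla\chi_j=4\sin^2(\pi j/2T)\chi_j$. At $r=1$ we have $\omega_j=\cot^2(\pi j/2T)$, so $M\mathcal DM=-\frac12[M+\|\omega\|W(1)]$. Therefore, for some scalar $x$,
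\begin{equation}
M\Upsilon M=xM-\tfrac14\delta^2\|\omega\|W(1)+\Xi,\qquad \|\Xi\|_F=O(n^{-3/4}). \label{ups}
\end{equation}
Here $\|\omega\|/T^2$ has a positive finite limit, so $\delta^2\|\omega\|=O(n^{-1/2})$.

We repeat the argument for (\ref{q}) with $(I+\delta L)u_i$ in place of $U_i$. The last term of (\ref{dec}) now has conditional mean $\sigma_i^2\tr[(B-B^*)\Upsilon]$. This is $O_p(n^{-2/3})$ by (\ref{ups}) and Lemma \ref{l1}, so (\ref{q}) continues to hold. Next, $q_i^*-u_i'B^*u_i$ has variance $O(n^{-1/2})$ and mean $\sigma_i^2\tr(B^*\Upsilon)$. Consequently,
\[
n^{-1/2}\sum_iq_i=n^{-1/2}\sum_iu_i'B^*u_i-\frac{h^2\|\omega\|}{4T^2}\tr[B^*W(1)]\;n^{-1}\sum_i\sigma_i^2+o_p(1),
\]
and $n^{-1}\sum_iq_i^2=n^{-1}\sum_i\Var(u_i'B^*u_i)+o_p(1)$.

The matrix $I-(A^*)^2$ is positive semidefinite, with rank and norm at most one. Also $\tr W(1)=O(1)$. Using (\ref{B}),
\[
\tr[B^*W(1)]\geq1-\frac{\omega_1^2}{\|\omega\|^2}-\frac{[\tr W(1)]^2}{T-2}\ \to\ 1-\frac{90}{\pi^4}>0 .
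\]
We have established both parts of the following result.

\begin{theorem}\label{t3}
Let Assumptions \ref{a1} and \ref{a2} hold in (\ref{ar}), with $\Var(u_{it}^2)\geq1/\kappa_0$.

(a) As $n\to\infty$, $\mathsf t(\rho)\to_dN(0,1)$ uniformly over $\rho\in[\underline\rho,1]$, $T\geq5$, and all factor paths, intercepts and initial values. Inverting $\mathsf t(r)$ thus gives confidence sets with uniformly correct asymptotic coverage.

(b) Under the alternatives $\rho=1-h/(n^{1/4}T)$ above, $\mathsf t(1)+\beta_nh^2\to_dN(0,1)$. The $\beta_n$ are nonrandom and bounded away from zero, uniformly over factor paths.
\end{theorem}

The rate $n^{-1/4}T^{-1}$ is the one that Moon, Perron and Phillips (2007) found to be the best attainable with country-specific linear trends. Here it is attained without knowing the form of the trend.

\section{The role of the rank condition\label{s7}}

We now ask whether some estimator could be uniformly efficient with Assumption \ref{a2} replaced by $|\gamma_i|\leq1$. The answer is no. The argument uses the fact that a sufficiently small factor cannot be detected, as in Onatski, Moreira and Hallin (2013) and Zhu (2019).

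Take (\ref{ar}) with $\alpha_i=y_{i0}=0$ and $u_{it}\sim N(0,1)$, and let $n,T\to\infty$. Suppose that $\check\rho$ satisfies
\begin{equation}
\sqrt{nT/(1-\rho^2)}\,(\check\rho-\rho)\to_dN(0,1) \label{eff}
\end{equation}
uniformly over $|\rho|\leq1/2$, $|\gamma_i|\leq1$ and all factor paths.

Let $\mathbb P_h$ be the law of the data when $f=0$ and $\rho=h/\sqrt{nT}$. Put $\mathcal S_n=(nT)^{-1/2}\sum_{i,t}y_{i,t-1}y_{it}$. Under $\mathbb P_0$, $\mathcal S_n\to_dN(0,1)$ and $\log(d\mathbb P_h/d\mathbb P_0)=h\mathcal S_n-h^2/2+o_p(1)$. Let $(\mathcal X,\mathcal S)$ be any subsequential limit of $(\sqrt{nT}\check\rho,\mathcal S_n)$ under $\mathbb P_0$. Both components are standard normal. By (\ref{eff}) and Le Cam's third lemma, $E(\mathcal Xe^{h\mathcal S-h^2/2})=h$ for all $h$. Differentiating at zero gives $E(\mathcal X\mathcal S)=1$, so $\mathcal X=\mathcal S$. Thus
\begin{equation}
\sqrt{nT}\check\rho-\mathcal S_n\to_p0\quad\text{under }\mathbb P_0. \label{equiv}
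\end{equation}

Now set $\rho=0$ and let the $\gamma_i$ be independent random signs. Let $f_{2j-1}=f_{2j}=\pm\eta$ for $j\leq T/2$, with further independent signs, where $\eta^2=1/(2\sqrt{nT})$. Set $f_T=0$ if $T$ is odd. Call the resulting mixture $\mathbb Q$. Let $(\gamma^\dagger,f^\dagger)$ be an independent copy of $(\gamma,f)$, and let $\zeta$ be an independent standard normal variable. Using $\cosh x\leq e^{x^2/2}$ twice,
\[
E_0\Big(\frac{d\mathbb Q}{d\mathbb P_0}\Big)^2=Ee^{(\gamma'\gamma^\dagger)(f'f^\dagger)}\leq Ee^{n(f'f^\dagger)^2/2}=Ee^{\sqrt n\,\zeta f'f^\dagger}\leq Ee^{nT\eta^4\zeta^2}=\sqrt2 .
\]
By the Cauchy--Schwarz inequality, (\ref{equiv}) also holds under $\mathbb Q$.

Under $\mathbb Q$, the products of factors and errors in $\mathcal S_n$ have variance $O(\eta^2)$, and $\sum_tf_{t-1}f_t=\eta^2[T/2+O_p(\sqrt T)]$. Hence
\[
\mathcal S_n=(nT)^{-1/2}\sum_{i,t}u_{i,t-1}u_{it}+\tfrac12\sqrt{nT}\,\eta^2+o_p(1)\to_dN(1/4,1).
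\]
But $\mathbb Q$ is a mixture of models with $\rho=0$, so uniformity in (\ref{eff}) implies $\sqrt{nT}\check\rho\to_dN(0,1)$ under $\mathbb Q$. This is a contradiction.

\begin{theorem}\label{t4}
Along any sequence with $n,T\to\infty$, no estimator satisfies (\ref{eff}) uniformly over $|\rho|\leq1/2$, $|\gamma_i|\leq1$ and all factor paths.
\end{theorem}

For odd $n$, every model in the mixture has $\bar\gamma\neq0$. So the condition that the mean loading be nonzero is not enough, and a quantitative version such as Assumption \ref{a2} is needed.

\section{Concluding remarks\label{s8}}

With homogeneous dynamics, efficient inference on the speed of convergence requires no assumption about the time path of the latent factors and none about the ratio of $n$ to $T$. DCCEP is consistent in this generality, but carries biases of orders $1/T$ and $1/n$. DCCEX removes both, and the same filter gives confidence sets that remain valid at a unit root. The rank condition on the loadings is what makes uniform efficiency possible.

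Several questions are not settled here.
\begin{itemize}
\item We have not treated heterogeneous dynamics or the mean group estimator.
\item The trace correction uses error variances that are constant over time, and cross-fitting uses independence across countries.
\item The constant $T_0$ has not been computed, and the remainder in (\ref{score}) is bounded only by $n^{-1/6}$. We report no simulations, and the choice of $\lambda$ in samples of realistic size needs study.
\item Theorem \ref{t4} rules out uniform efficiency without the rank condition. It does not rule out the rate $\sqrt{nT}$.
\end{itemize}

\bigskip
\begin{center}{\LARGE References}\end{center}

Armstrong, T.B., M. Weidner, A. Zeleneev (2022) Robust estimation and inference in panels with interactive fixed effects, arXiv:2210.06639.

Bai, J. (2023) Efficiency of QMLE for dynamic panel data models with interactive effects, arXiv:2312.07881.

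Bai, J. (2024) Likelihood approach to dynamic panel models with interactive effects, \textit{Journal of Econometrics}, 240: 105636.

Breitung, J., S. Kripfganz, K. Hayakawa (2022) Bias-corrected method of moments estimators for dynamic panel data models, \textit{Econometrics and Statistics}, 24: 116-132.

Cao, S., Q. Zhou (2022) Common correlated effects estimation for dynamic heterogeneous panels with non-stationary multi-factor error structures, \textit{Econometrics}, 10: 29.

Chernozhukov, V., D. Chetverikov, M. Demirer, E. Duflo, C. Hansen, W. Newey, J. Robins (2018) Double/debiased machine learning for treatment and structural parameters, \textit{The Econometrics Journal}, 21: C1-C68.

Chudik, A., M.H. Pesaran (2015) Common correlated effects estimation of heterogeneous dynamic panel data models with weakly exogenous regressors, \textit{Journal of Econometrics}, 188: 393-420.

De Vos, I., G. Everaert (2021) Bias-corrected common correlated effects pooled estimation in dynamic panels, \textit{Journal of Business and Economic Statistics}, 39: 294-306.

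Juodis, A. (2022) A regularization approach to common correlated effects estimation, \textit{Journal of Applied Econometrics}, 37: 788-810.

Juodis, A., H. Karabiyik, J. Westerlund (2021) On the robustness of the pooled CCE estimator, \textit{Journal of Econometrics}, 220: 325-348.

Kaddoura, Y. (2026) Interactive effects with a fixed number of units: identification and estimation, arXiv:2612.21985.

Kapetanios, G., M.H. Pesaran, T. Yamagata (2011) Panels with non-stationary multifactor error structures, \textit{Journal of Econometrics}, 160: 326-348.

Karabiyik, H., S. Reese, J. Westerlund (2017) On the role of the rank condition in CCE estimation of factor-augmented panel regressions, \textit{Journal of Econometrics}, 197: 60-64.

Lata\l a, R. (2005) Some estimates of norms of random matrices, \textit{Proceedings of the American Mathematical Society}, 133: 1273-1282.

Moon, H.R., B. Perron, P.C.B. Phillips (2007) Incidental trends and the power of panel unit root tests, \textit{Journal of Econometrics}, 141: 416-459.

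Moon, H.R., M. Weidner (2017) Dynamic linear panel regression models with interactive fixed effects, \textit{Econometric Theory}, 33: 158-195.

Nickell, S. (1981) Biases in dynamic models with fixed effects, \textit{Econometrica}, 49: 1417-1426.

Onatski, A., M.J. Moreira, M. Hallin (2013) Asymptotic power of sphericity tests for high-dimensional data, \textit{Annals of Statistics}, 41: 1204-1231.

Pesaran, M.H. (2006) Estimation and inference in large heterogeneous panels with a multifactor error structure, \textit{Econometrica}, 74: 967-1012.

Pesaran, M.H., R.P. Smith (2026) The output convergence debate revisited: lessons from recent developments in the analysis of panel data models, arXiv:2602.04060.

Westerlund, J. (2018) CCE in panels with general unknown factors, \textit{The Econometrics Journal}, 21: 264-276.

Zhu, Y. (2019) How well can we learn large factor models without assuming strong factors?, arXiv:1910.10382.

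\end{document}
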